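\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The braided Ptolemy-Thompson group $T^*$ has no combing of linear length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Funar and Kapoudjian showed that the braided Ptolemy-Thompson group $T^*$ is
asynchronously combable. We prove that their theorem cannot hold with paths of
linear length: every asynchronously bounded combing of $T^*$ has length at
least a constant times $n\log n$. Moreover, every combing of linear length has
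width at least a constant times $(\log n/\log\log n)^{1/2}$. Thus the geometric
content of Mosher's automaticity theorem fails for this mapping class group.
The proof combines twisting numbers of arcs with a counting argument.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\subsection{Statements and results}

The Thompson group $T$ can be realized as a mapping class group of the
thickened trivalent tree. Placing a puncture on each edge replaces it by the
braided Ptolemy-Thompson group $T^*$, which maps onto $T$ with kernel the
infinite braid group $B_\infty$. This group was introduced by L.~Funar and
C.~Kapoudjian, who found a finite presentation for it (\cite{FK1}).

It is natural to compare $T^*$ with the mapping class groups of finite
surfaces. These are automatic by a theorem of L.~Mosher (\cite{Mo}), and so
their elements can be joined to the identity by fellow traveling paths of
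linear length. Funar and Kapoudjian adapted Mosher's method and showed in
\cite{FK2} that $T^*$ has an asynchronously bounded combing with a departure
function. This implies an exponential upper bound for the lengths of the paths.

Several related results have appeared since. The group $T^*$ is of type
${\rm F}_\infty$, by work of A.~Genevois, A.~Lonjou and C.~Urech (\cite{GLU}).
The Dehn functions of the Thompson groups $F$ and $T$ are quadratic
(\cite{Gu,Mig}) and their higher filling functions are polynomially bounded
(\cite{We}). On the other hand, a recent preprint shows that $F$ is not
automatic (\cite{NA}). Non-automaticity excludes only those combings which form
a regular language, and none of these results decides whether $T^*$ can be
combed as efficiently as the mapping class group of a finite surface.

The optimal quantitative form of the theorem of \cite{FK2} would be a bounded
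combing of linear length. We show that there is none, even if the paths are
arbitrary and are allowed to drift slowly apart. Write $L(n)$ and $W(n)$ for
the length and the asynchronous width of a combing on the ball of radius $n$
(see section \ref{combings}).

\begin{theorem}\label{main}
For each finite generating set of $T^*$ there are constants $c>0$ and $n_0$
with the following property. If $n\geq n_0$, $1\leq K^2\leq c\log n/\log\log n$
and a combing of $T^*$ satisfies $W(n)\leq K$, then
\[ L(n)\geq \frac{c}{K^2}\, n\log n .\]
\end{theorem}

\begin{corollary}\label{cor1}
Every asynchronously bounded combing of $T^*$, and hence every synchronously
bounded one, has length at least a positive constant times $n\log n$. Every
combing of $T^*$ of linear length has width at least a positive constant times
$(\log n/\log\log n)^{1/2}$, for large $n$.
\end{corollary}

\begin{corollary}\label{cor2}
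The group $T^*$ is not a quasi-retract of an automatic group, of a
semihyperbolic group or of a ${\rm CAT}(0)$ space.
\end{corollary}

These are lower bounds, and their proofs do not use the combing of \cite{FK2}.
Together with that paper they place the best possible length of an
asynchronously bounded combing of $T^*$ between $n\log n$ and an exponential.
We do not close this gap. Nor do we decide whether $T^*$ is synchronously
combable when no condition is put on the length.

Linear combings are usually excluded by means of isoperimetric inequalities,
as for $SL(n,\Z)$ in \cite{ECHLPT} and for M.~Bridson's combable groups with
cubic Dehn function (\cite{Br2}). Our argument is of another kind. We construct
two families of $k$ commuting Dehn twists and two long braids. Each braid
commutes with one family and locks the other, in the sense that the twisting
numbers of the locked family cannot change until the braid has been undone. Read
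backwards, a combing has to undo one of the two braids first. While doing so it
must keep track of the family which is still locked by the other braid, and
this family can be presented to it in any order we choose. At the same time it
must visit the corresponding punctures again and again, in an order fixed by
the braid. If one round of visits took much less than $k\log k$ steps, we would
obtain too short a description of a large part of a random permutation.

The tools are borrowed from several places. Twisting numbers are due to
Y.~Minsky (\cite{Mi}). The inequality in Lemma \ref{twist}(4) is the annular
case of J.~Behrstock's (\cite{Be}), and we prove it by a version of
C.~Leininger's argument (see \cite{Ma}). The ordering of large twists along a
path goes back to H.~Masur and Minsky (\cite{MM}); see also \cite{CLM}. Lower
bounds obtained by encoding sequences of local moves appear in the work of
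D.~Sleator, R.~Tarjan and W.~Thurston (\cite{STT}).

\subsection{Definition of the group $T^*$ and its generators}\label{group}

Let $D$ be the surface obtained by thickening the trivalent tree in the plane.
The midpoints of the edges are called {\em punctures}, and $P$ is the set of
punctures. Through each $q\in P$ passes an arc $e_q$, transverse to the edge,
with its endpoints on $\partial D$. These arcs cut $D$ into hexagons.

\begin{definition}
An orientation-preserving homeomorphism of $(D,P)$ is {\em asymptotically
rigid} if it maps some finite connected union of hexagons onto another such
union, and maps each remaining hexagon onto a hexagon. The isotopy classes of
these homeomorphisms form the group $T^*$.
\end{definition}

In particular $T^*$ contains all braids on finitely many punctures. Fix a
puncture $o$. According to \cite{FK1}, the group $T^*$ is generated by the
following two elements.
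\begin{itemize}
\item The rotation $\beta$ of order three about a hexagon containing $o$. It
permutes the arcs $e_q$.
\item The quarter turn $\alpha$ of the union of the two hexagons containing
$o$. It fixes $o$ and permutes the arcs $e_q$ with $q\neq o$. The arc
$\alpha^{\pm1}(e_o)$ meets $e_o$ only at $o$.
\end{itemize}
We write $|g|$ for the word length in $\alpha,\beta$ and put
$d(g,h)=|g^{-1}h|$.

Orient the edge containing $o$, and label the punctures ahead of it by binary
words: $p_\emptyset=o$, and $p_{w0},p_{w1}$ lie on the left and right edges
following the edge of $p_w$. The planar tree has an automorphism taking the
oriented edge of $o$ to that of $p_w$. It defines the {\em transfer}
$v_w\in T^*$, which permutes the hexagons and satisfies $v_w(p_{w'})=p_{ww'}$
and $v_{ww'}=v_wv_{w'}$.

\subsection{Preliminaries on the length and width of combings}\label{combings}

A {\em combing} assigns to each $g$ a path $\sigma_g:\N\to T^*$ which starts at
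$1$, moves by distance at most one at each step and is eventually constant at
$g$. Its length $|\sigma_g|$ is the time at which it becomes constant. A
{\em reparametrization} is a nondecreasing surjection $\N\to\N$. The following
notions are those of \cite{Br1}.

\begin{definition}
The {\em length} $L(n)$ is the maximum of $|\sigma_g|$ for $|g|\leq n$. The
{\em asynchronous width} $W(n)$ is the least $K$ such that, whenever
$|g|,|h|\leq n$ and $d(g,h)=1$, there are reparametrizations $\varphi,\psi$
with
\[ d\big(\sigma_g(\varphi(t)),\sigma_h(\psi(t))\big)\leq K
\quad\text{for all } t.\]
The combing is {\em asynchronously bounded} if $W$ is bounded, and
{\em synchronously bounded} if it is so with $\varphi=\psi={\rm id}$.
\end{definition}

Using continuous reparametrizations, as in \cite{FK2}, changes the width by at
most an additive constant. We call
$\sigma_g[s]=\{\sigma_g(t):t\geq s\}$ the {\em tail} at time $s$. The width
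will be used only through the next lemma.

\begin{lemma}\label{match}
Suppose that $W(n)\leq K$ and $|g|,|h|\leq n/2$. For every time $s$ there is a
time $t$ such that $d(\sigma_g(s),\sigma_h(t))$ and the Hausdorff distance
between $\sigma_g[s]$ and $\sigma_h[t]$ are both at most $Kd(g,h)$.
\end{lemma}
\begin{proof}
If $d(g,h)=1$, write $s=\varphi(t_0)$ and take $t=\psi(t_0)$. In general apply
this repeatedly along a geodesic from $g$ to $h$, which lies in the ball of
radius $n$.
\end{proof}

We say that such a time $t$ is {\em matched} with $s$. From now on $C$ and $c$
denote positive absolute constants, which may change from line to line.

\section{Twisting numbers of punctured triangulations}
\subsection{Twisting around a curve}

Let $S$ be the interior of $D$ with the punctures removed. Each hexagon meets
$S$ in a disk with six sides, namely the halves of its three arcs. We make
these disks regular ideal hyperbolic hexagons and glue them without shearing.
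Then $S$ is a complete hyperbolic surface, its universal cover is the
reflection tiling of $H^2$ by ideal hexagons, and the transfers are isometries.

The ideal vertices of the tiling are dense in $\partial H^2$, and they
correspond to the lifts of the punctures and of the components of $\partial D$.
A lift of a mapping class permutes them and preserves their cyclic order.
It therefore induces a homeomorphism of $\partial H^2$.

By a {\em curve} we mean a simple closed curve enclosing at least two
punctures, and by a {\em half-arc} a simple arc from a puncture to
$\partial D$. Both have unique geodesic representatives, with which we identify
them. Disjoint curves or half-arcs give geodesics which do not cross. A
{\em system} is a finite set of curves and half-arcs, no two of which cross. We
write $t_\gamma$ for the Dehn twist along a curve $\gamma$.

Let $a$ be a system which crosses $\gamma$. In the upper half-plane, let the
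imaginary axis $\tilde\gamma$ be a lift of $\gamma$, with stabilizer generated
by $\phi(z)=\mu z$, where $\mu>1$. A lift $\tilde a$ of a member of $a$ which
crosses $\tilde\gamma$ has endpoints $-\mu^s$ and $\mu^t$. We call $(s,t)$ its
{\em coordinates} and $t-s$ its {\em slope}. There are finitely many such lifts
up to the action of $\phi$, and their slopes do not depend on the
normalization.

\begin{definition}
The {\em twisting number} $\theta_\gamma(a)$ is the largest of these slopes.
For two systems crossing $\gamma$ we put
$\tw_\gamma(a,a')=|\theta_\gamma(a)-\theta_\gamma(a')|$.
\end{definition}

The following facts are well known for finite surfaces. We include the proofs
because we need absolute constants.

\begin{lemma}\label{twist}
Let $a,a'$ be systems crossing the curve $\gamma$.
\begin{enumerate}
\item If $a$ does not cross $a'$, then $\tw_\gamma(a,a')\leq1$.
\item For $g\in T^*$ we have
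$|\tw_{g\gamma}(ga,ga')-\tw_\gamma(a,a')|\leq4$.
\item For $j\in\Z$ we have $\tw_\gamma(a,t_\gamma^ja)\geq|j|-2$.
\item If $\eta$ is a curve crossing $\gamma$ and $\tw_\gamma(a,\eta)\geq4$,
then $a$ crosses $\eta$ and $\tw_\eta(a,\gamma)\leq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde a,\tilde a'$ have coordinates $(s,t)$ and $(s',t')$. Then
$\tilde a$ crosses $\phi^j\tilde a'$ exactly when $j$ lies strictly between
$s-s'$ and $t-t'$. Hence the number $N$ of such $j$ differs by at most one from
the distance between the two slopes. This gives (1). It also shows that all the
slopes of $a$ lie in $[\theta_\gamma(a)-1,\theta_\gamma(a)]$, and so
$|N-\tw_\gamma(a,a')|\leq2$. Since $N$ is preserved by lifts of mapping classes,
(2) follows.

A lift of $\gamma$ other than $\tilde\gamma$ does not cross its image under
$\phi$. Thus it cuts off an interval of the negative or of the positive real
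axis whose length, in the coordinate $s$ or $t$, is at most one. We call these
intervals {\em short}.

For (3), let $t_\gamma^j$ be supported in a thin collar of $\gamma$. Among the
regions complementary to the lifted collars, consider the two which are next
to $\tilde\gamma$. There is a lift of $t_\gamma^j$ which is the identity on the
left one and $\phi^{\pm j}$ on the right one. Each point of the negative axis
is either fixed by this lift or lies in a short interval which it preserves.
The same holds on the positive axis after composing with $\phi^{\mp j}$. So all
the slopes change by $\pm j$, with the same sign and with an error of at most
two.

For (4), choose lifts $\tilde a,\tilde\eta$ of largest slope. Then $\tilde a$
crosses three consecutive translates $\eta_{-1},\eta_0,\eta_1$ of $\tilde\eta$
by powers of $\phi$, and so does $\tilde\gamma$. Pass to the coordinates
attached to the axis $\eta_0$. The lifts $\eta_{-1}$ and $\eta_1$ cut off two
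short intervals on opposite sides of this axis, and each of them contains one
endpoint of $\tilde a$ and one of $\tilde\gamma$. The slopes of $\tilde a$ and
$\tilde\gamma$ therefore differ by at most two, whence
$\tw_\eta(a,\gamma)\leq3$.
\end{proof}

\subsection{The effect of a flip}

As in \cite{FK2}, an element $g\in T^*$ determines a punctured triangulation,
made of the images under $g$ of all the arcs $e_q$. Its arc through the
puncture $q$ is
\[ e_q(g)=g(e_{g^{-1}(q)}). \]
We regard it as a system of two half-arcs. It crosses every curve enclosing
$q$, and it does not cross $e_{q'}(g)$ for any $q'$.

We say that the step from $g$ to $g\alpha^{\pm1}$ in the Cayley graph
{\em flips} the puncture $g(o)$. The steps labeled $\beta^{\pm1}$ flip nothing.

\begin{lemma}\label{flip}
Let $\gamma$ enclose $q$. The function $g\mapsto\theta_\gamma(e_q(g))$ changes
by at most one along a step which flips $q$, and does not change along any
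other step.
\end{lemma}
\begin{proof}
By the description of $\alpha$ and $\beta$, the arc $e_q(g)$ changes only when
$q$ is flipped. In that case the old and the new arc meet only at $q$, so
Lemma \ref{twist}(1) applies.
\end{proof}

\section{Braids which lock Dehn twists}
\subsection{Two families of curves}

Suppose that $X$ is a finite set of at least two punctures whose edges form a
subtree. The convex hull of $X$ in the tree contains no other puncture. The
boundary of a thin neighborhood of this hull is the {\em curve around $X$}. The
curves around two nested or disjoint sets can be made disjoint. The curves
around two sets which meet but are not nested must cross, since disjoint curves
in $D$ bound nested or disjoint disks. For $\ep\in\{0,1\}$ define
\begin{gather*}
q^0=p_{01},\qquad \Lambda^0=\{p_{01},p_{010}\},\qquad
q^1=p_{10},\qquad \Lambda^1=\{p_{10},p_{100}\},\\
X^\ep=\{p_\emptyset,p_0,p_1,p_{00},p_{01},p_{10},p_{11}\}\cup\Lambda^\ep .
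\end{gather*}
Let $\lambda^\ep$ and $\gamma^\ep$ be the curves around $\Lambda^\ep$ and
$X^\ep$. Both enclose $q^\ep$.

We now repeat this configuration along a binary tree. A {\em node} of
{\em level} $j$ is a binary word $u=a_1\cdots a_j$, and $u$ is {\em adjacent}
to $u0$ and $u1$. Put $V_u=v_{a_1a_1\cdots a_ja_j}$, so that
$V_{uu'}=V_uV_{u'}$ and $|V_u|\leq Cj$. We denote by $q_u^\ep$,
$\Lambda_u^\ep$, $X_u^\ep$, $\lambda_u^\ep$, $\gamma_u^\ep$ the images under
$V_u$ of the objects above.

\begin{lemma}\label{curves}
\begin{enumerate}
\item The curves $\lambda_u^\ep$ are pairwise disjoint.
\item The curve $\gamma_u^\ep$ crosses $\lambda_u^{1-\ep}$ and is disjoint from
all the other curves $\lambda_{u'}^{\ep'}$.
\item If $u$ and $u'$ are adjacent, then $\gamma_u^\ep$ crosses
$\gamma_{u'}^\ep$.
\end{enumerate}
\end{lemma}
\begin{proof}
Read the label of a puncture in blocks of two letters. If it contains a block
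$01$ or $10$, the blocks before the first such one spell a node. This node is
$u$ for both punctures of $\Lambda_u^\ep$, and for every puncture of $X_u^\ep$
whose label has such a block. Hence $\Lambda_{u'}^{\ep'}$ is disjoint from
$X_u^\ep$ when $u'\neq u$. The sets $\Lambda^0$ and $\Lambda^1$ are disjoint,
and $X^\ep$ contains $\Lambda^\ep$ and exactly one point of $\Lambda^{1-\ep}$.
This proves (1) and (2). Finally $X^\ep\cap X_a^\ep=\{p_{aa}\}$ for
$a\in\{0,1\}$, which proves (3).
\end{proof}

Consider the numbers $\tw_{\gamma_u^\ep}(a,a')$, where $a$ and $a'$ are chosen
among $\lambda_u^{1-\ep}$, the arc $e_{q_u^\ep}$ and the curves
$\gamma_{u'}^\ep$ with $u'$ adjacent to $u$. Since transfers are isometries,
these numbers all occur already for nodes $u$ of level at most one. We fix an
integer $b$ which bounds them, and we set $R=2b+15$. Both are absolute
constants.

\subsection{The twists and the braids}

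Fix an integer $m\geq2$ and put
\[ k=2^m,\qquad E=k^3 . \]
The nodes of level at most $m$ form a finite tree. Its $k$ nodes of level $m$
are the {\em leaves}. Let $u_1,u_2,\ldots$ be the sequence of nodes met by
walking around this tree again and again, starting at the root. This sequence
has period $4k-4$, consecutive terms are adjacent, and every node occurs in
each period.

For an integer vector $x=(x_u^\ep)$, indexed by the leaves $u$ and by
$\ep\in\{0,1\}$, and for $i\geq0$, we define
\[ z_x=\prod_{u,\ep}\big(t_{\lambda_u^\ep}\big)^{x_u^\ep},\qquad
y_i^\ep=\big(t_{\gamma_{u_1}^\ep}\big)^R\big(t_{\gamma_{u_2}^\ep}\big)^R
\cdots\big(t_{\gamma_{u_i}^\ep}\big)^R . \]
By Lemma \ref{curves} the factors of $z_x$ commute with each other, and those
of type $\ep$ commute with $y_i^\ep$. All these elements fix every puncture.

\begin{lemma}\label{lengths}
\begin{enumerate}
\item If $u$ has level $j$, then $|(t_{\lambda_u^\ep})^N|\leq C(j+|N|)$.
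\item We have $|y_E^\ep|\leq CE$.
\item For each permutation $\pi$ of the leaves there is $s^\ep\in T^*$ with
$|s^\ep|\leq Ck^2m$ such that $s^\ep(\lambda_u^\ep)=\lambda_{\pi(u)}^\ep$ for
all leaves $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The twists along $\lambda_u^\ep$ and $\gamma_u^\ep$ are the conjugates by $V_u$
of fixed elements. This gives (1). It also gives (2), because
$V_{u_i}^{-1}V_{u_{i+1}}$ has bounded length.

For $a\in\{0,1\}$, fix a braid which exchanges $\lambda^\ep$ and
$\lambda_a^\ep$ and is supported inside the curve around $X^\ep\cup X_a^\ep$.
Its conjugate by $V_u$ exchanges $\lambda_u^\ep$ and $\lambda_{ua}^\ep$ and
fixes the other curves $\lambda_{u'}^\ep$. This conjugate has length at most
$Cm$ when $u$ has level less than $m$. Every permutation of the $2k-1$ nodes of
the finite tree is a product of at most $(2k)^2$ transpositions of adjacent
nodes, and (3) follows.
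\end{proof}

\subsection{The depth function}

We want to measure how much of the braid $z_xy_E^\ep$ is present in an
arbitrary element of $T^*$. Fix $x$ and $\ep$, and abbreviate
\[ \gamma_i=\gamma_{u_i}^\ep,\qquad q_i=q_{u_i}^\ep,\qquad y_i=y_i^\ep,\qquad
c_i=z_xy_i(\gamma_i). \]
The curve $c_i$ encloses $q_i$. It does not depend on the coordinates of $x$ of
type $\ep$. For $i\geq 2$, the element $(z_xy_i)^{-1}$ sends
$c_{i-1},c_i,c_{i+1}$ to $t_{\gamma_i}^{-R}\gamma_{i-1},\gamma_i,\gamma_{i+1}$.
So consecutive curves cross, and parts (2) and (3) of Lemma \ref{twist} give
\begin{equation}\label{large}
\tw_{c_i}(c_{i-1},c_{i+1})\geq(R-2)-b-4=b+9\qquad(i\geq2).
\end{equation}

\begin{definition}
An element $h\in T^*$ is {\em $i$-deep} if
$\tw_{c_i}(c_{i+1},e_{q_i}(h))\leq b+4$. Its {\em depth} $\Delta_x^\ep(h)$ is
the largest $i\in\{1,\ldots,E\}$ for which $h$ is $i$-deep, or $0$ if there is
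none.
\end{definition}

\begin{proposition}\label{depth}
The function $\Delta=\Delta_x^\ep$ has the following properties.
\begin{enumerate}
\item An element $h$ is $i$-deep whenever $1\leq i\leq\Delta(h)$.
\item The function $\Delta$ is $1$-Lipschitz. A step along which it changes
from $i-1$ to $i$ flips $q_i$.
\item We have $\Delta(1)=0$ and $\Delta(z_xy_E)=E$.
\item It does not depend on the coordinates of $x$ of type $\ep$.
\end{enumerate}
\end{proposition}
\begin{proof}
We claim that if $h$ is $(i+1)$-deep and $d(h,h')\leq1$, then $h'$ is $i$-deep.
Put $a=e_{q_{i+1}}(h')$. By Lemma \ref{flip} we have
$\tw_{c_{i+1}}(c_{i+2},a)\leq b+5$, so \eqref{large} gives
$\tw_{c_{i+1}}(a,c_i)\geq4$. By Lemma \ref{twist}(4), the system $a$ crosses
$c_i$ and $\tw_{c_i}(a,c_{i+1})\leq3$. As $e_{q_i}(h')$ does not cross $a$, we
obtain $\tw_{c_i}(c_{i+1},e_{q_i}(h'))\leq4$, which proves the claim.

The claim implies (1) and the Lipschitz property. If $\Delta$ changes from
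$i-1$ to $i$ along a step, then exactly one endpoint is $i$-deep, and so the
step flips $q_i$ by Lemma \ref{flip}.

The nodes $u_1,u_2$ are not leaves. Hence $c_1=\gamma_1$ and
$c_2=t_{\gamma_1}^R\gamma_2$, and
\[ \tw_{c_1}(c_2,e_{q_1})\geq R-2-b>b+4 . \]
Thus $1$ is not $1$-deep, and $\Delta(1)=0$ by (1). The element $z_xy_E$ sends
$\gamma_E,\gamma_{E+1},e_{q_E}$ to $c_E,c_{E+1},e_{q_E}(z_xy_E)$, so it is
$E$-deep by Lemma \ref{twist}(2). Property (4) holds because it holds for the
curves $c_i$.
\end{proof}

\subsection{The locking lemma}

For a leaf $u$ we put
\[ f_u^\ep(h)=\theta_{\lambda_u^\ep}\big(e_{q_u^\ep}(h)\big). \]
By Lemma \ref{flip}, the change of $f_u^\ep$ along a path is at most the number
of steps which flip $q_u^\ep$. A step flips at most one puncture, and therefore
\begin{equation}\label{ellone}
\sum_u|f_u^\ep(h)-f_u^\ep(h')|\leq d(h,h').
\end{equation}
These coordinates are almost determined as soon as the depth of the opposite
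type is at least $4k$.

\begin{lemma}[Locking lemma]\label{lock}
There are real numbers $\rho_u^\ep(x)$ such that:
\begin{enumerate}
\item if $\Delta_x^{1-\ep}(h)\geq4k$, then $|f_u^\ep(h)-\rho_u^\ep(x)|\leq4$
for all leaves $u$;
\item if $x'$ is obtained from $x$ by adding $j$ to the coordinate $x_u^\ep$,
then $|\rho_u^\ep(x')-\rho_u^\ep(x)|\geq|j|-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the notation $\gamma_i,q_i,y_i,c_i$ for the type $1-\ep$, and put
$\lambda=\lambda_u^\ep$. Let $i\leq4k$ be the first index with $u_i=u$. By
Lemma \ref{curves} the element $z_xy_{i-1}$ fixes $\lambda$. It sends
$\gamma_i$ to $c_i$, so $c_i$ crosses $\lambda$ and we can define
$\rho_u^\ep(x)=\theta_\lambda(c_i)$. Replacing $x$ by $x'$ replaces $c_i$ by
$t_\lambda^jc_i$. Thus (2) follows from Lemma \ref{twist}(3).

The element $(z_xy_i)^{-1}$ sends $\lambda$ to $t_{\gamma_i}^{-R}\lambda$. As
in \eqref{large}, we get $\tw_{c_i}(\lambda,c_{i+1})\geq b+9$. Under the
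hypothesis of (1) the element $h$ is $i$-deep, so
$\tw_{c_i}(e_{q_i}(h),\lambda)\geq5$. By Lemma \ref{twist}(4), the arc
$e_{q_i}(h)$ crosses $\lambda$ and $\tw_\lambda(e_{q_i}(h),c_i)\leq3$. Since it
does not cross $e_{q_u^\ep}(h)$, Lemma \ref{twist}(1) gives (1).
\end{proof}

\section{Bounded combings of $T^*$ are long}

We keep the notation $k=2^m$ and $E=k^3$, and set
$\ell=\lceil2\log_2m\rceil$. Throughout this section $m$ is larger than a
suitable absolute constant. The theorem will follow from:

\begin{proposition}\label{scale}
There are absolute constants $C_0,c_0>0$ with the following property. Suppose
that $K\geq1$, $K^2\ell\leq c_0m$ and $n\geq C_0KE$. Then every combing with
$W(n)\leq K$ satisfies $L(n)\geq c_0Em/K$.
\end{proposition}

The nodes $J$ of level $m-\ell$ will be called {\em clusters}. There are at
most $k/m^2$ of them. Each leaf $u$ has a unique cluster $J(u)$ as a prefix.

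\subsection{A permutation without short descriptions}

We begin by choosing the order in which the twists will be presented to the
combing. The data below are those which we shall later read off from its paths.
All words are in the letters $\alpha^{\pm1},\beta^{\pm1}$.

\begin{definition}
A {\em description} consists of:
\begin{enumerate}
\item a residue $i$ modulo $4k-4$, and a word $Y$ with $4k$ marked letters;
\item a word $Y_J$ for each cluster $J$;
\item a set $A$ of leaves, and a word $Y_u$ for each $u\in A$.
\end{enumerate}
Its {\em size} is $k$ plus the total length of these words. For a leaf $v$, let
$j\geq1$ be the least integer with $u_{i+j}=v$, and let $Y^{(v)}$ be the prefix
of $Y$ preceding the $j$-th marked letter. The description {\em fits} a
permutation $\pi$ of the leaves if the $k$ punctures $Y^{(v)}(o)$ are distinct
and
\[ Y_{J(u)}Y_u(o)=Y^{(\pi(u))}(o)\qquad\text{for all }u\in A. \]
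\end{definition}

\begin{lemma}\label{count}
There is a permutation $\pi$ of the leaves such that every description of size
$N$ which fits $\pi$ satisfies $|A|\log(|A|/3)\leq CN$, where $0\log0=0$.
\end{lemma}
\begin{proof}
A description of size $N$ can be written as a string of length at most $CN$
over a fixed finite alphabet. Hence there are at most $Q^N$ of them, for an
absolute constant $Q$. Two permutations fitted by the same description agree on
$A$. So a given description fits a uniformly random permutation with
probability at most $(k-|A|)!/k!\leq1/|A|!$. The probability that some fitting
description, of any size $N$, has $|A|!\geq(4Q)^N$ is therefore at most
$\sum_{N\geq1}4^{-N}<1$. Choose $\pi$ outside this event and use
$a!\geq(a/3)^a$.
\end{proof}

We fix such a permutation $\pi$, together with the elements $s^0,s^1$ given by
Lemma \ref{lengths}(3).

\subsection{One of the two braids is undone first}

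Fix a combing with $W(n)\leq K$ and write $L=L(n)$. In proving Proposition
\ref{scale} we take $c_0\leq1$, so we may assume that
\begin{equation}\label{assume}
K\leq m,\qquad L\leq Em/K .
\end{equation}
Put $M=\lceil\kappa Kk^2/\ell\rceil$, where the absolute constant $\kappa\geq1$
will be chosen in Lemma \ref{variation}. We consider the vectors $x$ with all
coordinates in $\{0,\ell,2\ell,\ldots,M\ell\}$, and the elements
\[ g_x^\ep=z_x\,y_E^\ep\,s^\ep . \]
By Lemma \ref{lengths}, all the elements $g_x^\ep$ and $g_x^\ep V_J$ have
length at most $C\kappa KE$. We choose $C_0$ in terms of $\kappa$ so that they
lie in the ball of radius $n/2$, and then Lemma \ref{match} applies to them. No
other constant below depends on $\kappa$. Lemma \ref{lengths} and Proposition
\ref{depth} also give
\begin{equation}\label{test}
d(g_x^0,g_x^1)\leq CE,\qquad
\Delta_x^\ep(g_x^\ep)\geq E-|s^\ep|\geq E/2 .
\end{equation}
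Let $\tau_x^\ep$ be the largest tail of the combing path to $g_x^\ep$ on which
$\Delta_x^\ep\geq4k$.

\begin{lemma}\label{first}
For every $x$ there is $\ep\in\{0,1\}$ such that
\begin{equation}\label{good}
\sum_u|f_u^\ep(h)-\rho_u^\ep(x)|\leq CKE\qquad\text{for all }h\in\tau_x^\ep .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{match} and \eqref{test}, the tail $\tau_x^0$ is at Hausdorff
distance at most $CKE$ from a tail $\tau$ of the path to $g_x^1$. Either
$\tau\subset\tau_x^1$ or $\tau_x^1\subset\tau$. So for some $\ep$ every point
of $\tau_x^\ep$ is within $CKE$ of a point of $\tau_x^{1-\ep}$. At a point of
$\tau_x^{1-\ep}$ the sum in \eqref{good} is at most $4k$, by the locking lemma.
Now apply \eqref{ellone}.
\end{proof}

Choose $\ep$ such that \eqref{good} holds for at least half of the vectors $x$.
We can then fix the coordinates of type $1-\ep$ in such a way that it holds for
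at least half of the choices of the remaining coordinates. From now on we drop
$\ep$ from the notation, and $x$ denotes a point of
\[ \Omega=\{0,\ell,\ldots,M\ell\}^k . \]
We call $x$ {\em good} if it satisfies \eqref{good}. By Proposition
\ref{depth}(4), all points of $\Omega$ give the same depth function $\Delta$.

For any $g$, let $\delta_g(s)$ be the minimum of $\Delta$ on the tail
$\sigma_g[s]$.

\begin{lemma}\label{running}
The function $\delta_g$ is nondecreasing and goes from $0$ to $\Delta(g)$ by
increments of at most one. The step at which it passes from $i-1$ to $i$ flips
$q_{u_i}$. If the time $t$ on $\sigma_h$ is matched with the time $s$ on
$\sigma_g$, then $|\delta_g(s)-\delta_h(t)|\leq Kd(g,h)$.
\end{lemma}
\begin{proof}
Monotonicity is clear, and $\delta_g(0)=\Delta(1)=0$. If
$\delta_g(s)<\delta_g(s+1)$, then $\Delta(\sigma_g(s))=\delta_g(s)$ and
$\Delta(\sigma_g(s+1))\geq\delta_g(s+1)$. So Proposition \ref{depth}(2) gives
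the first two assertions. The last one holds because $\Delta$ is
$1$-Lipschitz.
\end{proof}

\subsection{The combing keeps track of many twists}

For $x\in\Omega$ and a leaf $u$, let $x^u$ be obtained by adding $\ell$ to the
coordinate of index $\pi(u)$. Since $s$ sends $\lambda_u$ to
$\lambda_{\pi(u)}$, and the twist along this curve commutes with $y_E$, we have
$g_{x^u}=g_xt_{\lambda_u}^\ell$. Write $u=Ju'$, where $J=J(u)$ and $u'$ has
level $\ell$. Lemma \ref{lengths}(1) gives
\begin{equation}\label{near}
d(g_xV_J,g_{x^u}V_J)=|t_{\lambda_{u'}}^\ell|\leq C\ell .
\end{equation}

Let $I$ be the set of integers in $[4k,E/4]$, so that $|I|\geq E/8$. For each
$(x,i)\in\Omega\times I$ we select the following points, each at a specified
time on its path:
\begin{itemize}
\item $h(x,i)$ lies on the path to $g_x$, at the first time when
$\delta_{g_x}=i$;
\item for a cluster $J$, the point $h_J(x,i)$ lies on the path to $g_xV_J$, at
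a time matched with that of $h(x,i)$;
\item for a leaf $u$ with $x^u\in\Omega$, the point $h_u(x,i)$ lies on the path
to $g_{x^u}V_{J(u)}$, at a time matched with that of $h_{J(u)}(x,i)$.
\end{itemize}
By Lemma \ref{match} and \eqref{near},
\begin{equation}\label{dist}
d\big(h(x,i),h_J(x,i)\big)\leq CKm,\qquad
d\big(h_{J(u)}(x,i),h_u(x,i)\big)\leq CK\ell .
\end{equation}
By Lemma \ref{running}, there is an integer $r\leq CKm$ such that at each of
these times the function $\delta$ of the path in question differs from $i$ by
at most $r$. Put
\[ F_u(x,i)=f_{\pi(u)}\big(h_{J(u)}(x,i)\big),\qquad
G(x,i)=\sum_{u\,:\,x^u\in\Omega}|F_u(x^u,i)-F_u(x,i)| . \]
The symbol $\Av$ denotes an average for the uniform measure.

\begin{lemma}\label{variation}
For a suitable absolute constant $\kappa$ we have $\Av\,G\geq k\ell/1024$.
\end{lemma}
\begin{proof}
We prove this for each fixed $i$, which we omit from the notation. Put
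$b_u(x)=|F_u(x)-\rho_{\pi(u)}(x)|$ if $x$ is good, and $b_u(x)=0$ otherwise.
The point $h(x)$ belongs to $\tau_x$. Apply \eqref{good} to it, and then apply
\eqref{ellone} and \eqref{dist} to each cluster. We obtain
\[ \sum_ub_u(x)\leq CKE+CKkm\leq C_1KE, \]
where $C_1\geq1$ is absolute and independent of $\kappa$.

Fix $u$. Choose $x\in\Omega$ at random, and obtain $x'$ from $x$ by choosing
the coordinate of index $\pi(u)$ again, independently. At least half of
$\Omega$ is good, so by the Cauchy--Schwarz inequality $x$ and $x'$ are both
good with probability at least $1/4$. The two values of the coordinate differ
by less than $M\ell/32$ with probability at most $(M/16+1)/(M+1)\leq1/8$.
Hence, with probability at least $1/8$, both points are good and these values
differ by at least $M\ell/32$. On this event Lemma \ref{lock}(2) gives
\[ |F_u(x)-F_u(x')|\geq M\ell/32-2-b_u(x)-b_u(x'). \]
Taking expectations and summing over $u$, we get
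\[ \sum_u\Av\,|F_u(x)-F_u(x')|\geq \frac{kM\ell}{256}-2k-2C_1KE . \]
Since $kM\ell\geq\kappa KE$, the right side is at least $kM\ell/512$ for
$\kappa=2048\,C_1$.

On the other hand, $|F_u(x)-F_u(x')|$ is at most the total variation of $F_u$
along the line through $x$ in the direction $\pi(u)$. Each such line has $M+1$
points, so the left side is at most $(M+1)\,\Av\,G$. The lemma follows.
\end{proof}

\begin{definition}
A leaf $u$ is {\em active} at $(x,i)$ if $x^u\in\Omega$ and $f_{\pi(u)}$ takes
different values at $h_{J(u)}(x,i)$ and $h_u(x,i)$. The set of active leaves is
denoted by $A(x,i)$.
\end{definition}

Because the combing is asynchronous, $h_u(x,i)$ need not coincide with the
point $h_{J(u)}(x^u,i)$, although they lie on the same path. We must show that
the variation found above is not explained by this shift in time. This is the
purpose of the clusters: all the leaves of a cluster share the same paths.

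\begin{lemma}\label{active}
We have $\Av\,|A|\geq ck/K$.
\end{lemma}
\begin{proof}
Let $Z_J(x,i)$ be the part of the path to $g_xV_J$ on which $\delta$ differs
from $i$ by at most $r$. It is a subpath, since $\delta$ is monotone. Write
$|Z_J(x,i)|$ for its number of non-stationary steps. A given step belongs to
$Z_J(x,i)$ for at most $2r+1$ values of $i$. Using \eqref{assume}, we find
\begin{equation}\label{shift}
\Av\sum_J|Z_J|\leq\frac{k}{m^2}\cdot\frac{(2r+1)L}{|I|}\leq Ck .
\end{equation}

Let $N_u(x,i)$ be the number of steps of $Z_{J(u)}(x,i)$ which flip
$q_{\pi(u)}$. Then $\sum_uN_u\leq\sum_J|Z_J|$. If $x^u\in\Omega$, both
$h_u(x,i)$ and $h_{J(u)}(x^u,i)$ lie on $Z_{J(u)}(x^u,i)$. So the values of
$f_{\pi(u)}$ at these points differ by at most $N_u(x^u,i)$. Its values at
$h_{J(u)}(x,i)$ and $h_u(x,i)$ differ by at most $CK\ell$, and they are equal
unless $u$ is active. Consequently
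\[ G(x,i)\leq CK\ell\,|A(x,i)|+\sum_{u\,:\,x^u\in\Omega}N_u(x^u,i). \]
For each $u$ the map $x\mapsto x^u$ is injective. Averaging and using
\eqref{shift} and Lemma \ref{variation}, we obtain
\[ k\ell/1024\leq CK\ell\,\Av\,|A|+Ck . \]
Since $\ell$ tends to infinity with $m$, this proves the lemma.
\end{proof}

\subsection{Reading a description from the combing}

\begin{proof}[Proof of Proposition \ref{scale}]
Given $(x,i)\in\Omega\times I$, we construct a description which fits $\pi$.
Its residue is that of $i$ and its set of leaves is $A(x,i)$. Write $h=h(x,i)$.

Let $Y=Y(x,i)$ be the word read along the path to $g_x$, from the first time
when $\delta=i$ to the first time when $\delta=i+4k$. The latter exists by
\eqref{test}. Mark the $4k$ letters at which $\delta$ increases. By Lemma
\ref{running}, the $j$-th marked step flips $q_{u_{i+j}}$. Thus
\[ hY^{(v)}(o)=q_v\qquad\text{for every leaf }v, \]
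and in particular the punctures $Y^{(v)}(o)$ are distinct.

Let $Y_J$ be a geodesic word from $h$ to $h_J(x,i)$. If $u$ is active, a
geodesic from $h_{J(u)}(x,i)$ to $h_u(x,i)$ contains a step which flips
$q_{\pi(u)}$, by Lemma \ref{flip}. Let $Y_u$ be the word read before this step.
Then
\[ hY_{J(u)}Y_u(o)=q_{\pi(u)}=hY^{(\pi(u))}(o). \]
So this description fits $\pi$. By \eqref{dist} its size is at most
\[ k+|Y|+\frac{k}{m^2}\,CKm+k\,CK\ell\leq|Y|+CKk\ell , \]
where $|Y|$ is the number of letters of $Y$.

A given step of the path to $g_x$ belongs to $Y(x,i)$ for at most $4k$ values
of $i$. Hence $\Av\,|Y|\leq4kL/|I|\leq32kL/E$. Put $a=\Av\,|A|$. The function
$t\mapsto t\log(t/3)$ is convex, so Lemma \ref{count} and Jensen's inequality
give
\[ a\log(a/3)\leq Ck\Big(\frac LE+K\ell\Big). \]
By Lemma \ref{active} we have $a\geq ck/K$. Since $k=2^m$ and $K\leq m$, this
also gives $\log(a/3)\geq cm$. Therefore
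\[ \frac mK\leq C_2\Big(\frac LE+K\ell\Big) \]
for an absolute constant $C_2\geq1$. Take $c_0=1/(2C_2)$. The hypothesis
$K^2\ell\leq c_0m$ says that $C_2K\ell\leq m/(2K)$, and we conclude that
$L\geq c_0Em/K$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Consider first the generators $\alpha,\beta$. Let $n$ be large and let $K$ be
as in the statement. Take the largest $m$ such that $C_0K8^m\leq n$. Then $m$
lies between two positive constant multiples of $\log n$, and
$\ell\leq C\log\log n$. Hence $K^2\ell\leq c_0m$, provided that the constant in
the statement is small enough. Since $E=8^m>n/(8C_0K)$, Proposition \ref{scale}
gives
\[ L(n)\geq\frac{c_0\,n\,m}{8C_0K^2}\geq\frac{c}{K^2}\,n\log n . \]

For another finite generating set, replace each letter by a fixed word in
$\alpha,\beta$. The length $L'$ and the width $W'$ of the resulting combing
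satisfy $L'(\lfloor n/B\rfloor)\leq BL(n)$ and
$W'(\lfloor n/B\rfloor)\leq BK$, where $B$ depends only on the generating set.
The general case follows after changing the constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For the first assertion take $K$ constant. For the second, take
$K=(c\log n/\log\log n)^{1/2}$ with the constant of Theorem \ref{main}. If $n$
is large and $W(n)\leq K$, then $L(n)\geq n\log\log n$. For a combing of linear
length this can happen for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Automatic groups and semihyperbolic groups have synchronously bounded combings
of linear length (\cite{ECHLPT,AB}). So does a ${\rm CAT}(0)$ space, by the
geodesics issued from a base point. Let $X$ be one of these spaces, and suppose
that $T^*$ is a quasi-retract of $X$. This means that there are coarsely
Lipschitz maps $\iota:T^*\to X$ and $\varrho:X\to T^*$ such that
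$d(\varrho\iota(g),g)$ is bounded.

Given $g$, apply $\varrho$ to the points at integer times of the combing path
ending at $\iota(g)$. Join consecutive images by geodesics, and join the two
ends to $1$ and to $g$ in the same way. All these geodesics have uniformly
bounded length. We obtain an asynchronously bounded combing of $T^*$ of linear
length, contrary to Corollary \ref{cor1}.
\end{proof}

\end{document}
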